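# A short proof of the complete representation theorem for $G$-martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Song and Zhang proved existence, uniqueness and stability of the second-order term in the representation of a $G$-martingale. Their proof identifies an oscillatory limit with the viscosity solution of an auxiliary fully nonlinear equation. We replace that analysis by one inequality, proved with Fatou's lemma and Taylor's formula. The inequality shows that the limit exists, is a seminorm, and controls the second-order term. The proof works in every dimension and for any convex body of positive definite covariance matrices.

## 1. Introduction

Peng asked when a $G$-martingale $Y_t=\mathbb E^G_t[\xi]$ can be written uniquely as

$$
Y_t=Y_0+\int_0^tZ_s\cdot dB_s-K_t,\qquad K_t=\int_0^tG(\eta_s)\,ds-\frac12\int_0^t\eta_s:d\langle B\rangle_s. \tag{1}
$$

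**Known results.** Peng [5] obtained (1) for cylinder variables $\xi$. Soner, Touzi and Zhang [7] and Song [8] obtained $Z$ and $K$, but not $\eta$, for general $\xi$. Hu and Peng [2] gave an a priori estimate for $\eta$, and existence and uniqueness under further conditions.

In dimension one, Song [9] introduced the functional
$$\limsup_{n}\ \mathbb E^G\Big[\int_0^T\delta_n\,\eta\,d\langle B\rangle\Big],$$
where $\delta_n$ is a rapidly alternating sign. He bounded it from below and deduced that $\eta$ is unique.

The complete representation theorem is due to Peng, Song and Zhang [6, Theorem 4.3]. They show, in all dimensions, that Song's functional is a true limit and a norm, and they construct $\eta$ by completion. I know of no other proof of their theorem. Song's later papers [10, 11] prove stronger uniqueness results in dimension one. The more recent of these, from December 2026, quotes the theorem of [6] without reproving it.

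**What is new.** The contribution here is a simpler proof. The difficulty of the theorem lies in Section 3 of [6], which uses:

- an auxiliary family of nonlinear equations and their semigroups;
- viscosity subsolution and supersolution arguments;
- the comparison principle, both for convergence and for the norm bounds;
- a convergence lemma for $G$-expectations and two backward inductions.

All of this is replaced by inequality (8) below. The point is that the limit never has to be identified. Inequality (8) bounds the *lower* limit from below in terms of a free matrix parameter. One choice of the parameter shows that the upper limit is no larger. Changing its sign gives symmetry, and a third choice gives control of $\eta$.

The argument combines three older ideas. Oscillating a variance without changing the Gaussian increment comes from Song [9]. Mollifying a Bellman inequality is Krylov's device (see [4]). Exchanging increments with the same first two moments is Lindeberg's method. The final completion follows the plan of [6], but we also prove the estimates for $Z$, which are only cited there. No result of [6]–[11] is used.

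## 2. Setting and statement

Let $\mathbb S^d$ be the symmetric $d\times d$ matrices, with $\alpha:\beta=\operatorname{tr}(\alpha\beta)$ and $|\alpha|^2=\alpha:\alpha$. Let $B$ be the canonical process on $C_0([0,T];\mathbb R^d)$. Let $W$ be a standard $d$-dimensional Brownian motion, with filtration $(\mathcal F_t)$ and expectation $E$.

Let $\Lambda\subset\mathbb S^d$ be a nonempty compact convex set of positive definite matrices. A *$\Lambda$-control* is an $(\mathcal F_t)$-progressive process $a$ with values in $\Lambda$. Put
$$
B^a_t=\int_0^t\sqrt{a_s}\,dW_s,\qquad \mathcal P_\Lambda=\{\text{laws of the }B^a\},\qquad \mathbb E_\Lambda=\sup_{P\in\mathcal P_\Lambda}E^P .
$$
A statement holds *quasi-surely* (q.s.) for a family of laws if it holds almost surely under each of them.

Let $\mathcal L_{ip}$ be the set of Lipschitz functions of finitely many values of $B$. An *elementary* process is an adapted step process, on a deterministic partition, with coefficients in $\mathcal L_{ip}$. Let $\mathcal M_\Lambda$ consist of the progressive $\mathbb S^d$-valued processes that are limits of elementary ones for
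$$\|\eta\|_\Lambda=\mathbb E_\Lambda\int_0^T|\eta_t|\,dt.$$
Set $\delta_n(t)=(-1)^{\lfloor nt/T\rfloor}$, so that $|\int_s^t\delta_n|\le T/n$ for all $s,t$. Define
$$
N_\Lambda(\eta)=\lim_{n\to\infty}\mathbb E_\Lambda\Big[\int_0^T\delta_n(t)\,\eta_t:d\langle B\rangle_t\Big],\qquad \eta\in\mathcal M_\Lambda. \tag{2}
$$

**The covariance sets.** Fix sets $\Gamma,\Gamma_1,\Gamma_2,\dots$ of the above kind, with
$$
\Gamma_k\subset\operatorname{int}\Gamma_{k+1},\qquad \bigcup_k\Gamma_k=\operatorname{int}\Gamma .
$$
Put $G(\gamma)=\frac12\max_{\alpha\in\Gamma}\alpha:\gamma$. We abbreviate the subscript $\Gamma_k$ to $k$, and write $\mathcal P=\mathcal P_\Gamma$ and $\mathcal P_0=\bigcup_{k\ge1}\mathcal P_k$.

The setting of [6] is
$$
\Gamma=[\underline\sigma^2,\overline\sigma^2],\qquad \Gamma_k=[\underline\sigma^2+\varepsilon_kI,\ \overline\sigma^2-\varepsilon_kI],\qquad \varepsilon_k=\frac{c_0}{k+1},
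$$
where $c_0>0$ is the least eigenvalue of $\frac12(\overline\sigma^2-\underline\sigma^2)$. (In [6] the constraint is written sometimes for $\sigma$ and sometimes for $\sigma^2$. The proofs there use the latter.)

**The spaces.** Fix $p>1$. Let $\mathcal L^p$ be the closure of $\mathcal L_{ip}$ for the norm $\mathbb E_\Gamma[|\xi|^p]^{1/p}$. On this space $\mathbb E_\Gamma$ is Peng's $G$-expectation [1], and the corresponding statement holds for each $\Gamma_k$. The conditional $G$-expectation $\mathbb E^G_t$ is defined on $\mathcal L_{ip}$ by solving $\partial_tu+G(D^2u)=0$ backwards between the observation times. It extends to a $1$-Lipschitz map on $\mathcal L^p$ [5]. Put
$$
\|Y\|_{\mathbb D}^p=\mathbb E_\Gamma\Big[\sup_t|Y_t|^p\Big],\qquad
\|Z\|_{\mathcal H}^p=\mathbb E_\Gamma\Big[\Big(\int_0^TZ_tZ_t^{\top}:d\langle B\rangle_t\Big)^{p/2}\Big],\qquad
\|\eta\|_*=\sum_{k\ge1}2^{-k}N_k(\eta).
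$$

- $\mathbb D^p$ is the Banach space of adapted, $\mathcal P$-q.s. continuous processes with $\|Y\|_{\mathbb D}<\infty$.
- $\mathcal H^p$ is the completion of the $\mathbb R^d$-valued elementary processes for $\|\cdot\|_{\mathcal H}$.
- $\mathbb M^*$ is the closure of $\mathcal M_\Gamma$ in $\bigcap_k\mathcal M_k$ for $\|\cdot\|_*$. Processes are identified if they agree $dt\otimes P$-a.e. for every $P\in\mathcal P_0$.

With $Y^i_t=\mathbb E^G_t[\xi_i]$, put
$$
d_p(\xi_1,\xi_2)=\|Y^1-Y^2\|_{\mathbb D}+\sum_{k\ge1}2^{-k}\lim_{n\to\infty}\mathbb E_k\Big[\int_0^T\delta_n\,d(Y^1-Y^2)\Big]. \tag{3}
$$
Let $\mathbb L^{*p}\subset\mathcal L^p$ be the closure of $\mathcal L_{ip}$ under $d_p$, that is, the set of $\mathcal L^p$-limits of $d_p$-Cauchy sequences in $\mathcal L_{ip}$. The proof below also shows that the limits in (2) and (3) exist, that $\mathbb M^*$ is complete, and that (3) is a metric on $\mathbb L^{*p}$.

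**Theorem (Peng–Song–Zhang).** *Let $p>1$. There is a constant $C_p$, depending only on $p$, with the following properties.*

*(i) For $\xi\in\mathbb L^{*p}$ and $Y_t=\mathbb E^G_t[\xi]$, there is a unique pair $(Z,\eta)\in\mathcal H^p\times\mathbb M^*$ such that (1) holds $\mathcal P_0$-q.s. Moreover,*
$$\|Y\|_{\mathbb D}+\|Z\|_{\mathcal H}+\|\eta\|_*\le C_p\,d_p(\xi,0).$$

*(ii) For $\xi_1,\xi_2\in\mathbb L^{*p}$,*
$$
\|Y^1-Y^2\|_{\mathbb D}+\tfrac12\|\eta^1-\eta^2\|_*=d_p(\xi_1,\xi_2), \tag{4}
$$
$$
\|Z^1-Z^2\|_{\mathcal H}\le C_p\big(\|Y^1\|_{\mathbb D}+\|Y^2\|_{\mathbb D}\big)^{1/2}\,d_p(\xi_1,\xi_2)^{1/2}. \tag{5}
$$

**A necessary correction.** The arXiv text of [6] prints (5) without the middle factor. The constant there must be read as depending on the size of the data. Indeed, take $\xi_1=\lambda\,e\cdot B_T$ with $e$ a unit vector, and $\xi_2=0$. The left side is proportional to $\lambda$, while $d_p^{1/2}$ is proportional to $\lambda^{1/2}$. Inequality (5) makes the dependence explicit and gives the printed form on every $d_p$-bounded set.

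Like [6], we start from Peng's result for cylinder variables.

**Cylinder representation [5].** *If $\xi\in\mathcal L_{ip}$, then $Y\in\mathbb D^p$, and (1) holds $\mathcal P$-q.s. for some $Z\in\mathcal H^p$ and $\eta\in\mathcal M_\Gamma$.*

This is Itô's formula applied to the function that defines $\mathbb E^G_t[\xi]$; the appendix recalls the details. It is not used in the next section.

## 3. The oscillation lemma

**Lemma.** *The limit (2) exists and is a seminorm on $\mathcal M_\Lambda$, with $N_\Lambda(\eta)\le R\|\eta\|_\Lambda$, where $R=\max_{\alpha\in\Lambda}|\alpha|$. If $\Lambda'$ is nonempty, compact and convex, $\varepsilon>0$, and $\Lambda'+\{|\beta|\le\varepsilon\}\subset\Lambda$, then*
$$\varepsilon\|\eta\|_{\Lambda'}\le N_\Lambda(\eta).$$

**Proof.** Let $c_n(\eta)$ be the $n$-th term in (2). Each $c_n$ is sublinear, and
$$|c_n(\eta)-c_n(\eta')|\le R\|\eta-\eta'\|_\Lambda.$$
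It remains to prove convergence, symmetry under $\eta\mapsto-\eta$, and the lower bound. By density we may assume that $\eta$ is bounded and elementary. Put
$$c=\liminf_n c_n(\eta).$$
Constants $C$ below depend only on $\eta,\Lambda,T,d$.

Let $0=t_0<\dots<t_m=T$ include all the times in the definition of $\eta$. Set
$$X_s=(B_{s\wedge t_1},\dots,B_{s\wedge t_m})\in\mathbb R^{md}.$$
Then $\eta_s=f_s(X_s)$, where for $s\in[t_i,t_{i+1})$ the function $f_s=f_{t_i}$ is bounded, Lipschitz, and depends only on the first $i$ blocks. Write $X^a$ and $\eta^a$ for $X$ and $\eta$ evaluated along $B^a$.

Call $[s,t]$ a *cell* if $t_i\le s<t\le t_{i+1}$ for some $i$. On a cell,
$$X_t-X_s=J(B_t-B_s),\qquad Jy=(0,\dots,0,y,\dots,y)\quad(i\text{ zeros}),$$
and $f_s(x+Jy)=f_s(x)$.

Define
$$
u_n(s,x)=\sup_aE\int_s^T\delta_n(r)\,f_r(x+X^a_r-X^a_s):a_r\,dr,\qquad v=\liminf_nu_n .
$$
The supremum is over $\Lambda$-controls that use only the increments of $W$ after time $s$. The expectation is bounded and Lipschitz in $x$, uniformly in $n,s,a$. Hence so are $u_n$ and $v$. Also $v(0,0)=c$ and $v(T,\cdot)=0$.

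*Step 1: oscillate.* Let $[s,t]$ be a cell of length $h$, and let $\alpha,\beta$ be matrices with $\alpha\pm\beta\in\Lambda$. Let $g$ be a standard Gaussian vector independent of $W$, and put $e_n=\int_s^t\delta_n$.

Use the deterministic control $\alpha+\delta_n\beta$ on $[s,t]$, and continue nearly optimally from time $t$. This gives
$$
u_n(s,x)\ge f_s(x):(h\beta+e_n\alpha)+E\,u_n\big(t,\ x+J\sqrt{h\alpha+e_n\beta}\;g\big).
$$
To construct the continuation, cut $\mathbb R^{md}$ into cubes of side $\kappa$. Use a control that is $\kappa$-optimal at the centre of the cube reached at time $t$. The loss is at most $C\kappa$, and $\kappa$ is arbitrary.

Since $e_n\to0$, the uniform Lipschitz bound and Fatou's lemma give
$$
v(s,x)\ge h\,f_s(x):\beta+E\,v\big(t,\ x+J\sqrt{h\alpha}\,g\big). \tag{6}
$$

*Step 2: replace the Gaussian increment.* Let $w(s,\cdot)$ be the convolution of $v(s,\cdot)$ with a standard nonnegative mollifier of radius $\rho$. Since $v$ is Lipschitz in $x$, we have $|w-v|\le C\rho$ and $|D_x^3w|\le C\rho^{-2}$. Since $f_s$ is Lipschitz, convolving (6) gives
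$$
w(s,x)\ge h\,f_s(x):\beta+E\,w\big(t,\ x+J\sqrt{h\alpha}\,g\big)-C\rho h. \tag{7}
$$

Now let $a$ be any $\Lambda$-control, and put
$$\alpha=E\Big[\frac1h\int_s^ta_r\,dr\ \Big|\ \mathcal F_s\Big].$$
By convexity, $\alpha\in\Lambda$. Call an $\mathcal F_s$-measurable matrix $\beta$ *admissible* if $\alpha\pm\beta\in\Lambda$.

Given $\mathcal F_s$, both $\sqrt{h\alpha}\,g$ and $B^a_t-B^a_s$ have mean zero and covariance $h\alpha$. Both have third absolute moment at most $Ch^{3/2}$, by the Burkholder–Davis–Gundy (BDG) inequality. A second-order Taylor expansion of $w(t,\cdot)$ at $X^a_s$ therefore gives
$$
\big|E\,w(t,X^a_s+J\sqrt{h\alpha}\,g)-E\,w(t,X^a_t)\big|\le C\rho^{-2}h^{3/2}.
$$
Apply (7) at $x=X^a_s$ and take expectations. For admissible $\beta$,
$$
h\,E[\eta^a_s:\beta]\le E\,w(s,X^a_s)-E\,w(t,X^a_t)+Ch\big(\rho+\rho^{-2}h^{1/2}\big).
$$

Take a partition of $[0,T]$ into cells $[s_j,s_{j+1}]$ of lengths $h_j\le\theta$. Choose $\rho=\theta^{1/6}$ and sum over the cells. The $w$ terms telescope to $w(0,0)\le c+C\rho$. Thus, for every control $a$ and all admissible $\beta_j$,
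$$
\boxed{\ \sum_jh_j\,E\big[\eta^a_{s_j}:\beta_j\big]\le c+C\theta^{1/6}.\ } \tag{8}
$$

*Step 3: choose the $\beta_j$.* Partition $[0,T]$ by the $t_i$ and the multiples of $2T/n$. All but at most $2m$ cells are full periods of $\delta_n$. On a full period take
$$
\beta_j=E\Big[\frac1{h_j}\int_{s_j}^{s_{j+1}}\delta_n(r)\,a_r\,dr\ \Big|\ \mathcal F_{s_j}\Big].
$$
This is admissible, because $(1\pm\delta_n)/h_j$ are probability densities on the cell and $\Lambda$ is closed and convex. On the other cells, whose total length is at most $C/n$, take $\beta_j=0$.

The left side of (8) is then within $C/n$ of $E\int_0^T\delta_n\,\eta^a:a\,dr$. The matrices $-\beta_j$ are admissible too. Taking the supremum over $a$ gives
$$c_n(\pm\eta)\le c+Cn^{-1/6}.$$
The plus sign gives $\limsup_n c_n(\eta)\le c$, so the limit exists. The minus sign gives $N_\Lambda(-\eta)\le N_\Lambda(\eta)$, and equality follows on replacing $\eta$ by $-\eta$.

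Finally, let $a$ be a $\Lambda'$-control. On every cell $\alpha\in\Lambda'$, so
$$\beta_j=\varepsilon\,\eta^a_{s_j}/|\eta^a_{s_j}|\qquad(\text{with }0/0=0)$$
is admissible. Letting $\theta\to0$ in (8) gives $\varepsilon E\int_0^T|\eta^a_t|\,dt\le c$. Take the supremum over $a$. ∎

**Corollary.** *$\mathbb M^*$ is a Banach space, and $\|\eta\|_k\le C_k\|\eta\|_*$ for every $k$.*

**Proof.** The inequality is the Lemma with $\Lambda'=\Gamma_k$ and $\Lambda=\Gamma_{k+1}$. Together with the upper bound in the Lemma, it shows that $\|\eta\|_*=0$ exactly when $\eta=0$ in $\mathbb M^*$.

Suppose $\sum_j\|\eta^{j+1}-\eta^j\|_*<\infty$. Put $\eta=\lim_j\eta^j$ where this limit exists, and $\eta=0$ elsewhere. For every $k$ we have $\sum_j\|\eta^{j+1}-\eta^j\|_k<\infty$, so $\eta^j\to\eta$ in $\mathcal M_k$. Since $N_k$ is a continuous seminorm on $\mathcal M_k$,
$$N_k(\eta-\eta^j)\le\sum_{i\ge j}N_k(\eta^{i+1}-\eta^i).$$
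Multiply by $2^{-k}$ and sum over $k$ to get $\|\eta-\eta^j\|_*\to0$. ∎

## 4. Proof of the theorem

**Step 1: the identity for $\eta$.** For $\eta\in\mathcal M_k$,
$$\mathbb E_k\Big|\int_0^T\delta_n\,G(\eta)\,dt\Big|\to0.$$
For elementary $\eta$ this follows from $|\int_s^t\delta_n|\le T/n$. It extends to $\mathcal M_k$ because $G$ is Lipschitz.

Suppose two triples $(Y^i,Z^i,\eta^i)\in\mathbb D^p\times\mathcal H^p\times\mathbb M^*$ satisfy (1) $\mathcal P_0$-q.s. Integrate $\delta_n$ against their difference. The $dB$ integral has mean zero under every $P\in\mathcal P_k$, and the $dt$ integrals vanish in the limit. By the Lemma,
$$
\lim_n\mathbb E_k\Big[\int_0^T\delta_n\,d(Y^1-Y^2)\Big]=\tfrac12N_k(\eta^1-\eta^2).
$$
Hence (3) is well defined, and (4) holds, for any variables that have such representations. In particular, $d_p$ is a metric on these variables, which include $\mathcal L_{ip}$.

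**Step 2: estimates for $Z$ on $\mathcal L_{ip}$.** This is the usual energy estimate, as in [7, 8]. Fix $P\in\mathcal P$. Let $U=U_0+M-A$, where $M$ is a continuous martingale and $A$ is continuous and adapted with total variation $V$, both starting at zero. Assume that the $L^p(P)$ norms
$$y=\big\|\sup_t|U_t|\big\|_p,\qquad z=\big\|\langle M\rangle_T^{1/2}\big\|_p,\qquad \nu=\|V\|_p$$
are finite. By Itô's formula,
$$\langle M\rangle_T=U_T^2-U_0^2-2\int_0^TU\,dM+2\int_0^TU\,dA.$$
Raise this to the power $p/2$ and use the BDG and Cauchy–Schwarz inequalities:
$$z^p\le C_p\big(y^p+(yz)^{p/2}+(y\nu)^{p/2}\big).$$
Young's inequality absorbs the middle term, so
$$z^2\le C_p\,y\,(y+\nu). \tag{9}$$

First take $U=Y$, with $\xi\in\mathcal L_{ip}$. By the definition of $G$, the process $A=K$ is nondecreasing. Thus $V=K_T=Y_0-Y_T+M_T$, and $\nu\le2y+C_pz$. Now (9) gives $z+\nu\le C_py$.

Next take $U=Y^1-Y^2$, with $\xi_1,\xi_2\in\mathcal L_{ip}$. Then $V\le K^1_T+K^2_T$, so the bound just proved gives $y+\nu\le C_p(\|Y^1\|_{\mathbb D}+\|Y^2\|_{\mathbb D})$. Using (9) again and taking suprema over $P$, we obtain
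$$
\|Z\|_{\mathcal H}\le C_p\|Y\|_{\mathbb D},\qquad
\|Z^1-Z^2\|_{\mathcal H}^2\le C_p\big(\|Y^1\|_{\mathbb D}+\|Y^2\|_{\mathbb D}\big)\|Y^1-Y^2\|_{\mathbb D}. \tag{10}
$$

**Step 3: existence.** Let $\xi\in\mathbb L^{*p}$ be the limit of a $d_p$-Cauchy sequence $\xi_j\in\mathcal L_{ip}$. By (4) and (10), the triples $(Y^j,Z^j,\eta^j)$ are Cauchy in $\mathbb D^p\times\mathcal H^p\times\mathbb M^*$. Let $(Y,Z,\eta)$ be their limit. Then $Y_t=\mathbb E^G_t[\xi]$, since $\mathbb E^G_t$ is continuous on $\mathcal L^p$.

By the Corollary, $\eta^j\to\eta$ in every $\mathcal M_k$. So under each $P\in\mathcal P_0$, every term of (1) converges in $L^1(P)$, uniformly in $t$. Hence (1) holds $\mathcal P_0$-q.s. The bounds (10) pass to the limit. Step 1 now gives (4) on all of $\mathbb L^{*p}$, and in particular $d_p(\xi_j,\xi)\to0$.

**Step 4: uniqueness.** Suppose $(Z,\eta)$ and $(Z',\eta')$ represent the same $Y$. By (4), $\eta=\eta'$. Subtracting the two representations shows that $\zeta=Z-Z'$ vanishes $dt\otimes P$-a.e. for all $P\in\mathcal P_0$. We must extend this to $\mathcal P$.

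Let $a$ be a $\Gamma$-control and fix $\alpha_*\in\operatorname{int}\Gamma$. For $0<\lambda<1$, the control $a^\lambda=(1-\lambda)a+\lambda\alpha_*$ takes values in a compact subset of $\operatorname{int}\Gamma$, hence in some $\Gamma_k$. As $\lambda\to0$, we have $B^{a^\lambda}_t\to B^a_t$ in $L^2$ for each $t$. Therefore, for elementary $\psi$,
$$
E\int_0^T|\psi_t(B^{a^\lambda})|\,dt\longrightarrow E\int_0^T|\psi_t(B^a)|\,dt .
$$
This extends to all $\psi\in\mathcal H^p$, because $\mathbb E_\Gamma\int_0^T|\psi_t|\,dt\le C\|\psi\|_{\mathcal H}$. For $\psi=\zeta$ the left side is zero. Hence $Z=Z'$ in $\mathcal H^p$.

Finally, (5) follows from (4) and (10). So does the estimate in (i), on taking $\xi_2=0$. ∎

## Appendix. Peng's cylinder representation

This result is also the starting point of [6]. We recall its proof because it is often stated only for bounded $\xi$.

Between consecutive observation times $t_i<t_{i+1}$, we have by definition
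$$Y_t=u(t,B_t;B_{t_1},\dots,B_{t_i}).$$
Here $u(t,x;y)$ is Lipschitz in $(x,y)$, is $\frac12$-Hölder in $t$, and solves $\partial_tu+G(D_x^2u)=0$. In particular, $Y\in\mathbb D^p$.

Since $G$ is convex and uniformly elliptic, Krylov's interior estimate applies ([3]; see also the appendix of [5]). It provides $\gamma\in(0,1)$ and $C$ such that every continuous solution on $[0,1]\times\{|x|\le1\}$ has $C^{1+\gamma/2,\,2+\gamma}$ norm on $[0,\frac12]\times\{|x|\le\frac12\}$ at most $C$ times its supremum norm. Apply it to the uniformly bounded solutions
$$
(t',x')\mapsto\ell^{-1}\big[u(t+\ell^2t',\,x+\ell x';\,y)-u(t,x;y)\big],\qquad \ell=\sqrt{t_{i+1}-t}.
$$
This gives
$$|D_xu|\le C,\qquad |D_x^2u|\le C\,(t_{i+1}-t)^{-1/2}. \tag{11}$$

It also shows that, for $t\le t_{i+1}-\kappa$, both derivatives are uniformly continuous in $(t,x)$, uniformly in $y$. They are then uniform limits of difference quotients of $u$, so they are uniformly continuous in $y$ as well.

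On $[t_i,t_{i+1}-\kappa]$, the processes $Z=D_xu$ and $\eta=D_x^2u$, evaluated along $B$, are therefore limits of elementary processes in $\mathcal H^p$ and $\mathcal M_\Gamma$. Itô's formula gives (1) on that interval under every $P\in\mathcal P$. The bounds (11) allow $\kappa\to0$, and summing over $i$ completes the proof.
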